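\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\bn}{\bar\nu}
\newcommand{\ve}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\te}{\tilde\eta}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}

\begin{document}
\title{\bf The Homotopy Groups $\pi_{r+k}(\Sigma^k\HP^2)$ for $16\le r\le 21$\\ and an Application}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Yang, Mukai and Wu computed $\pi_{r+k}(\Sigma^k\HP^2)$ for $r\le15$ and all $k\ge0$. We extend the computation, again for all $k$, to $r\le21$ at the prime $2$ and to $r\le23$ at the prime $3$, and we solve all the extension problems. This determines the integral groups for $r\le21$. The main new tool is a formula for the boundary of a Whitehead square in the pinch map fibration. We also classify the $3$-local complexes $S^8\cup e^{12}\cup e^{16}$, the case left out of their classification theorem.

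\section{Introduction}

The homotopy groups of $\HP^2$ are given by $\pi_r(\HP^2)\cong\pi_r(S^{11})\oplus\pi_{r-1}(S^3)$, but no such formula is available for its suspensions. The stable groups were studied by Liulevicius \cite{L} and by Mukai (see \cite{YMW}). Starting from Gray's model \cite{G} for the fibre of the pinch map, Yang, Mukai and Wu \cite{YMW} determined $\pi_{r+k}(\Sigma^k\HP^2)$ for $r\le15$ and every $k$. The method was developed by Zhu and Jin \cite{ZJ}, Zhu \cite{Z}, and Yang, Lei and Wu \cite{YLW}, with applications to Moore spaces and to $\Sigma^3\mathbb{C}P^2$. To our knowledge, the range $r\le15$ for $\Sigma^k\HP^2$ has not been extended.

Our results are as follows. In the tables, $m$ stands for $\Z/m$, $\infty$ for an infinite cyclic summand, an exponent for the number of copies, and $+$ for direct sum.

\begin{main}\label{two}
Localized at $2$, the groups $\pi_{r+k}(\Sigma^k\HP^2)$ for $16\le r\le21$ are as follows.
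{\small\[
\begin{array}{c|cccccc}
k\backslash r&16&17&18&19&20&21\\\hline
0&2^2&2^2&16+2&2^3&2^5&4+2^4\\
1&\infty+2&2^2&4+2^2&16+8+2&\infty^2+2^3&2^7\\
2&8+2&\infty+2^2&\infty+4+2^2&8+2^4&64+4+2^3&2^5\\
3&2^3&8+2^3&4^2+2&8+4+2^2&\infty+2^4&16+2^5\\
4&2^3&2^5&8+4^2+2&\infty+8+4+2^3&2^5&2^5\\
5&\infty+2^2&2^5&8+2^3&16+4^2+2^2&2^3&2^3\\
6&2^2&\infty+2^4&8+2^3&16+4+2^2&4+2&\infty+2^2\\
7&2^3&2^4&\infty+8+2^2&16+4+2^2&2^2&8+2^2\\
8&2^4&2^5&8+2^2&\infty+16+4+2&2^2&2^4\\
9&2^3&2^4&8+2^2&32+4+2&\infty+2&2^4\\
10&2^2&\infty+2^3&8+2^2&64+4+2&2^2&\infty+2^3\\
11&2^2&2^3&4+2^2&64+4+2&2^3&2^4\\
12&2^2&2^3&2^3&\infty+64+4+2&2^4&2^5\\
13&2^2&2^3&2^3&64+4+2&2^3&2^4\\
14&2^2&2^3&2^3&64+4+2&2^2&\infty+2^3\\
\ge15&2^2&2^3&2^3&64+4+2&2^2&2^3
\end{array}\]}
\end{main}

\begin{main}\label{three}
The $3$-torsion subgroups of $\pi_{r+k}(\Sigma^k\HP^2)$ for $16\le r\le23$ are as follows.
{\small\[
\begin{array}{c|cccccccc}
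k\backslash r&16&17&18&19&20&21&22&23\\\hline
0&0&3&3^2&3&3&3^2&9+3&3\\
1&0&0&3&27+3&0&3&3^2&9^3\\
2&0&0&3&27&27&3&3&9\\
3&0&3&3&27&0&3^2&3&9\\
4&0&0&3&27&0&3&27+3&9\\
5&0&0&0&27+3&0&3&3&9+3\\
6&0&0&0&27&0&3&3&9\\
7&0&0&0&27&0&3^2&0&9\\
8&0&0&0&27&0&3&0&9\\
9&0&0&0&27&0&3&0&9+3\\
\ge10&0&0&0&27&0&3&0&9
\end{array}\]}
For $r=22$ the rank is $1$ if $k=2,4,11$, for $r=23$ it is $1$ if $k=2,8,12,16$, and otherwise it is $0$ in these two degrees.
\end{main}

The row $k=0$ is classical, and the groups with $k\ge r-6$ are stable. Theorem~\ref{two} contains $69$ unstable groups with $k\ge1$, while the range $r\le15$ contains $36$. Away from $2$ and $3$ we have $\Sigma^k\HP^2\simeq S^{k+4}\vee S^{k+8}$ for $k\ge1$. So Hilton's theorem gives the remaining torsion and the ranks, and the integral groups are determined for $r\le21$.

Toda's tables \cite{T} end at the $19$-stem, which corresponds to $r=23$. We reach this limit at the odd primes. At $2$ we stop two degrees short of it: the groups with $r=22,23$ are not determined here.

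The $3$-local complexes $S^{4+k}\cup e^{8+k}\cup e^{12+k}$ are classified in \cite{YMW} for $k\ge1$, $k\ne4$; there are seven for each $k$. We settle the missing case.

\begin{main}\label{class}
Localized at $3$, the homotopy type of a complex $V=S^8\cup e^{12}\cup e^{16}$ is determined by the type of $\Sigma V$ and the $3$-adic valuation $v\in\{0,1,\dots,\infty\}$ of the cup square $H^8(V;\Z_{(3)})\to H^{16}(V;\Z_{(3)})$. Each of the seven types of $\Sigma V$ occurs with each $v$.
\end{main}

We use the exact sequence of the pinch map, as in \cite{YMW}. Two difficulties appear for $r\ge16$. First, the boundary homomorphism must be evaluated on elements that are not suspensions. Proposition~\ref{square} does this for Whitehead squares. Second, triple Whitehead products and the third cell of the fibre contribute. At $2$ and for $k\ge2$ we split them off by the idempotent of Selick and Wu \cite{SW}, in the form given by Chen and Wu \cite{CW}; the same idea underlies \cite{YLW}. The space $\Sigma\HP^2$ and the prime $3$, which are excluded in \cite{YLW}, are treated directly.

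\section{Preliminaries}

\subsection{Notation and some known facts}

Everything is localized at $p=2$ or $3$, and $\doteq$ means equality up to a unit of $\Z_{(p)}$. Generators are named as in \cite{T}, and $\pi_m^n=\pi_m(S^n)$. We write $\Sigma,H,P$ for the maps of the EHP sequence, so $P(\Sigma^2\alpha)=\pm[\iota_n,\iota_n]\alpha$. Put
\[n=k+4\ge5,\qquad s=r-4,\qquad C_n=\Sigma^k\HP^2=S^n\cup_{f_n}e^{n+4},\qquad G_n^s=\pi_{n+s}(C_n).\]
We take $f_n=\nu_n$ or $\alpha_1(n)$, and write $X=C_{n-1}$. The corresponding spectrum with cells in dimensions $0$ and $4$ is $C$.

Let $q:C_n\to S^{n+4}$ be the pinch map, $F_n$ its fibre, and $\partial:\pi_{m+1}^{n+4}\to\pi_m(F_n)$ the boundary homomorphism. The inclusion of a bottom sphere is always $j$. Elements of $\pi_*(F_n)$ keep their names in $\pi_*(C_n)$. A \emph{lift} of $\alpha$ is an element $g$ with $qg=\alpha$. The Hopf map $S^{11}\to\HP^2$ and its stable class are called $h$; stably $qh\doteq2f$.

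We use the following $2$-local results from \cite{YMW}.
\begin{itemize}
\item For $t=0,\dots,6$ the groups $\pi_t^S(C)$ are $\infty,2,2,0,\infty,2,2$. Also $\pi_7^S(C)=\Z/16\{j\sigma\}\oplus\Z/4\{h'\}$ with $qh'=2\nu$, and $4h=8j\sigma$.
\item $G_6^5=\Z_{(2)}$ is generated by a lift $\te$ of $\eta_{10}$, with $2\te\doteq jP\iota_{13}$. The suspensions of $\te$ have order $2$, and $\te\eta$ generates $\pi_6^S(C)$.
\item $G_{11}^{11}=\Z/128$ is generated by a lift $\tilde\sigma$ of $\sigma_{15}$, with $16\tilde\sigma\doteq j\zeta_{11}$.
\end{itemize}

\subsection{Homotopy groups of spheres at 2}\label{spheres}

The following facts are from \cite[Chapters VI, VII, X, XII]{T}, or follow at once from the tables there by the EHP sequence. We list bases. A generator has order $2$ unless its order follows in square brackets.

\smallskip\noindent\emph{Stem 8, $n\ge9$}: $\bn_n,\ve_n$, and $\sigma_9\eta$ for $n=9$.

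\noindent\emph{Stem 9, $n\ge9$}: $\nu_n^3,\mu_n,\eta_n\ve$, and $\sigma_9\eta^2$ for $n=9$, $P\iota_{21}[\infty]$ for $n=10$.

\noindent\emph{Stem 10, $n\ge9$}: $\eta_n\mu$, and $\sigma_n\nu$ of order $8,4,2$ for $n=9,10,11$.

\noindent\emph{Stem 11, $n=5$ or $n\ge8$}: $\zeta_n[8]$, and $\nu_5\bn,\nu_5\ve$ for $n=5$, $\bn_n\nu$ for $n=8,9$, $P\iota_{25}[\infty]$ for $n=12$.

\smallskip\noindent\emph{Stem 12}: $\pi_{17}^5=\{\nu_5^4,\nu_5\mu,\nu_5\eta\ve\}$, $\pi_{18}^6=\{P\sigma_{13}[16]\}$, $\pi_{22}^{10}=\{P\nu_{21}[4]\}$, $\pi_{23}^{11}=\{\theta'\}$, $\pi_{24}^{12}=\{\theta,\Sigma\theta'\}$, $\pi_{25}^{13}=\{\Sigma\theta\}$, and $0$ for the other $n\ge5$.

\smallskip\noindent\emph{Stem 13}: $\nu_5\eta\mu$; $\nu_n\sigma\nu$ for $5\le n\le8$; $\sigma_n\nu^2$ for $8\le n\le11$; $\theta'\eta$ for $n=11$; $\theta\eta,\Sigma\theta'\eta$ for $n=12$; $\Sigma\theta\eta$ for $n=13$; $P\iota_{29}[\infty]$ for $n=14$.

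\smallskip\noindent\emph{Stem 14}: $\pi_{19}^5=\{\nu_5\zeta,\nu_5\bn\nu\}$, $\pi_{20}^6=\{\sigma''\sigma[4],\bn_6\nu^2\}$, $\pi_{21}^7=\{\sigma'\sigma[8],\kappa_7[4]\}$, and $\pi_{22}^8=\{\sigma_8^2[16],\Sigma\sigma'\sigma[8],\kappa_8[4]\}$. For $n\ge9$ the basis is $\sigma_n^2,\kappa_n$, with $P\nu_{25}[4]$ added for $n=12$. Here $\kappa_9$ has order $4$, and $\sigma_n^2$ has order $16$ for $n\le13$, $8$ for $n=14$, and $4$ for $n=15$.

\smallskip\noindent\emph{Stems 15, 16, 17}:
{\small\[
\begin{array}{c|cccccccc}
n&5&6&7&8&9&10&11&12\\\hline
15&2^2&4+2&8+2^3&8+2^5&16+2^3&16+2^2&16+2&16+2\\
16&2^2&8+2^2&2^4&2^7&2^4&16+2&2&2\\
17&4+2^2&2^4&2^4&2^5&2^4&2^3&2^3&2^4
\end{array}\]
\[\begin{array}{c|ccccccc}
n&13&14&15&16&17&18&\ge19\\\hline
15&32+2&32+2&32+2&\infty+32+2&32+2&32+2&32+2\\
16&2&8+2&2^3&2^4&2^3&2^2&2^2\\
17&2^4&2^4&2^5&2^6&2^5&\infty+2^4&2^4
\end{array}\]}
In these stems we need the following details.
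\begin{itemize}
\item $\pi_{20}^5$, $\pi_{21}^6=\{\rho'''[4],\be_6\}$ and $2\,\mathrm{Tors}\,\pi_{n+15}^n$ inject into $\pi_{15}^S=\{\rho[32],\eta\kappa\}$.
\item $\pi_{22}^6=\{\zeta'[8],\mu_6\sigma,\eta_6\be\}$, $\pi_{23}^7=\{\sigma'\mu,\Sigma\zeta',\mu_7\sigma,\eta_7\be\}$, and $\pi_{26}^{10}=\{P\sigma_{21}[16],\sigma_{10}\mu\}$. The elements $\eta_5\be$, $\eta_8\be$, $\sigma_9\nu^3$, $\sigma_9\eta\ve$, $\sigma'\bn$ and $\sigma_{10}\bn$ are nonzero.
\item $\pi_{22}^5=\{\nu_5\kappa[4],\bar\mu_5,\eta_5\mu\sigma\}$, and these three elements are stably independent. The group $\pi_{28}^{11}$ injects into $\pi_{17}^S$.
\item $\Sigma$ is injective on $\pi_{19}^6$, $\pi_{20}^6$, $\pi_{22}^7$ and $\pi_{24}^7$.
\end{itemize}
Stably, $\bn\eta=\nu^3$, $\eta\sigma=\bn+\ve$, $\bn\in\langle\nu,\eta,\nu\rangle$ and $\mu\in\langle\eta,2\iota,8\sigma\rangle$. We also use $4\zeta_n=\eta_n^2\mu$, $\nu_6\eta=0$, $\nu_{11}\sigma=0$, and
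\begin{gather}
\nu_6\bn=\nu_6\ve=\nu_6\sigma\eta=2\bn_6\nu\ne0,\qquad \nu_7\bn=\nu_7\ve=0,\qquad \nu_6\mu=8P\sigma_{13},\label{R1}\\
\nu_6\zeta=2\sigma''\sigma,\qquad \Sigma\sigma''\doteq2\sigma',\qquad \Sigma^2\sigma'=2\sigma_9,\qquad \bn_7\nu^2\equiv2\kappa_7 \bmod 4\sigma'\sigma,\label{R2}\\
\sigma'\nu\doteq\nu_7\sigma,\qquad \nu_5\sigma\nu^2=\eta_5\be,\label{R3}\\
P\iota_9=\pm(2\nu_4-\Sigma\nu'),\quad P\iota_{17}=\pm(2\sigma_8-\Sigma\sigma'),\quad P\eta_{21}=2\sigma_{10}\nu,\quad P\zeta_{13}\doteq2\zeta',\label{R4}\\
P\eta_{25}=\Sigma\theta',\qquad P\iota_{27}=\Sigma\theta,\qquad P\sigma_{19}=\sigma_9\bn+\sigma_9\ve,\qquad P(\nu_{21}^2)=\sigma_{10}\bn.\label{R5}
\end{gather}

\subsection{Toda brackets and the $e$-invariant}

We use the rules for Toda brackets in \cite[Chapter I]{T}, and the relation $\alpha\eta\in\{2\iota,\alpha,2\iota\}$ for a suspension $\alpha$ of order $2$ \cite[Corollary 3.7]{T}. The next lemma is a case of \cite[Theorem 2.1]{MT}.

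\begin{lem}\label{MT}
Let $\alpha\in\pi_{l+1}^{n+4}$, $\beta\in\pi_m^l$ and $t\in\Z$ satisfy $(\partial\alpha)\beta=0$ and $t\beta=0$. For each $b\in\{\partial\alpha,\beta,t\iota_m\}$ there is a lift $g$ of $\alpha\circ\Sigma\beta$ with $tg=\pm b$ in $\pi_{m+1}(C_n)$.
\end{lem}

Let $\ell=3$ if $p=2$, and $\ell=2$ if $p=3$. For a spectrum $Y$ with even cells, the complex $e$-invariant is a natural homomorphism from $\pi_{4m-1}(Y)$ to the cokernel $J_m(Y)$ of $\psi^\ell-1$ on $K_{4m}(Y)$. Since the Hopf map has $e$-invariant $1/12$, the group $J_m(C)$ for $m\ge2$ has generators $b_0,b_1$ and relations
\begin{equation}\label{e}
(\ell^{2m}-1)b_0=0,\qquad(\ell^{2m-2}-1)b_1\doteq\tfrac1{12}(\ell^2-1)b_0.
\end{equation}
It is an extension of $J_m(S^4)=\langle b_1\rangle$ by $J_m(S^0)=\langle b_0\rangle$. We use the following values \cite{A}. At $3$, $e$ is an isomorphism on $\pi_{4m-1}^S$ for $m\le5$. At $2$, $e(\rho)$ generates $J_4(S^0)=\Z/32$, and $e(\zeta)$ is twice a generator of $J_3(S^0)=\Z/8$.

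\section{On the fibre of the pinch map}

\subsection{Cells and loop space homology}

By \cite{G} and \cite[Sections 3, 4]{YMW},
\[F_n\simeq S^n\cup_{w_n}e^{2n+3}\cup e^{3n+6}\cup\cdots,\qquad w_n=[\iota_n,f_n]=\pm[\iota_n,\iota_n]f_{2n-1},\]
and $\Sigma F_n$ is a wedge of spheres. Moreover
\[\partial(\Sigma\alpha)=jf_n\alpha,\qquad\partial(\alpha\circ\Sigma\beta)=(\partial\alpha)\beta.\]
There is a map $F_n\to\Omega F_{n+1}$ which commutes with $\partial$ and is the suspension on the bottom sphere, up to sign.

By the Bott--Samelson theorem, $H_*(\Omega C_n)$ is the tensor algebra $T(x,y)$ with $|x|=n-1$ and $|y|=n+3$. Put $u_0=x$ and $u_{m+1}=[u_m,y]$. The following lemma is standard; compare \cite{YLW}. We include the proof because $y$ is not primitive for $n=5$.

\begin{lem}\label{loop}
$H_*(\Omega F_n)$ is the subalgebra $T(u_0,u_1,\dots)$ of $T(x,y)$. For $n\ge6$, let $E_n$ be the fibre of $j:S^n\to F_n$. Through degree $4n+3$, $\tilde H_*(E_n;\Z/p)$ has the basis
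\[u_1,\quad xu_1,\quad u_2,\quad x^2u_1\qquad\text{in degrees}\quad2n+2,\quad3n+1,\quad3n+5,\quad4n,\]
and the dual of $Sq^4$ or $\mathcal P^1$ sends $u_2$ to $\pm xu_1$.
\end{lem}

\begin{proof}
The map $\Omega q$ is onto in homology. So the Serre spectral sequence of $\Omega F_n\to\Omega C_n\to\Omega S^{n+4}$ collapses, and $H_*(\Omega F_n)$ is the Hopf kernel of $T(x,y)\to T(y)$. This kernel contains the $u_m$. That is also true for $n=5$, since the extra term $x\otimes x$ in the diagonal of $y$ dies in $T(x,y)\otimes T(y)$. The first claim follows from $T(x,y)=T(u_0,u_1,\dots)\otimes T(y)$.

Now $H_*(\Omega F_n)$ is free over $H_*(\Omega S^n)=T(x)$. The principal fibration $\Omega S^n\to\Omega F_n\to E_n$ therefore gives $H_*(E_n)=H_*(\Omega F_n)/H_*(\Omega F_n)x$. The dual operation is a derivation in this range and sends $y$ to $\pm x$. It thus sends $u_2$ to $\pm([[x,x],y]+[u_1,x])=\pm[u_1,x]$.
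\end{proof}

\subsection{Splittings}

If $w_n=0$, let $\iota':S^{2n+3}\to F_n$ have degree one on the second cell. This applies when $p=2$ and $n=5,7$, and when $p=3$ and $n$ is odd.

\begin{pro}\label{odd}
If $n$ is odd and $w_n=0$, then for $s\le19$
\[\pi_{n+s}(F_n)\cong j\pi_{n+s}^n\oplus\iota'\pi_{n+s}^{2n+3}\oplus\pi^S_{s-2n-2}(C)\oplus\pi^S_{s-3n-1}(C).\]
\end{pro}

\begin{proof}
The Whitehead product $[\iota',1_{C_n}]:C_{3n+2}\to C_n$ is annihilated by $q$, so it lifts to a map $\lambda$ into $F_n$. Let $\lambda'=[\lambda,j]:C_{4n+1}\to F_n$ and $\lambda''=[\lambda'j,j]:S^{5n}\to F_n$. Multiplying the looped maps gives
\[\Omega S^n\times\Omega S^{2n+3}\times\Omega C_{3n+2}\times\Omega C_{4n+1}\times\Omega S^{5n}\longrightarrow\Omega F_n.\]
Write $\mathrm{ad}=[-,x]$. Up to units, and modulo longer words in $x$ and $y$, the algebra generators go to
\[x;\qquad u_1;\qquad\mathrm{ad}\,u_1,\ u_2;\qquad\mathrm{ad}^2u_1,\ \mathrm{ad}\,u_2;\qquad\mathrm{ad}^3u_1.\]
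We have $T(u_0,u_1,\dots)=T(x)\otimes T(\mathrm{ad}^au_m\mid a\ge0,\ m\ge1)$. Below degree $4n+8$, the second factor is spanned by $1$, $u_1^2$ and the listed classes other than $x$. Hence the map is a homology isomorphism in these degrees. Finally, $n+19\le4n+4$ and $n+19<5n$, and the groups of $C_{3n+2}$ and $C_{4n+1}$ that occur are stable.
\end{proof}

\begin{pro}\label{split}
Let $p=2$, $n\ge6$ and $m\le n+17$. There is a map $\lambda:C_{3n+2}\to F_n$ whose composite into $C_n$ suspends trivially and is split injective on $\pi_m$. The quotient $\bar\pi_m(F_n)=\pi_m(F_n)/\mathrm{Im}\,\lambda_*$ lies in an exact sequence
\[\pi_m^{2n+2}\xrightarrow{w_n\circ}\pi_m^n\xrightarrow{\ j\ }\bar\pi_m(F_n)\xrightarrow{\ \bar q\ }\pi_{m-1}^{2n+2}\xrightarrow{w_n\circ}\pi_{m-1}^n.\]
\end{pro}

\begin{proof}
The construction of $\lambda$ is that of \cite{SW,CW}. Since $X$ is a suspension, $X^{\wedge3}$ has a self-map inducing $a\otimes b\otimes c\mapsto[[a,b],c]$. This is idempotent on mod $2$ homology. Its telescope is a retract of $X^{\wedge3}$ with homology basis $[u_1,x],u_2$. These classes are joined by $Sq^4$, so the telescope is $C_{3n+1}$.

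Restricting the triple Whitehead product $\Sigma X^{\wedge3}\to C_n$ gives a map $C_{3n+2}\to C_n$. Its composite with $q$ factors through the top cell of $\Sigma X^{\wedge3}$ and so is null for dimensional reasons. Let $\lambda$ be a lift to $F_n$. The third James--Hopf invariant and the retraction give a map $\Omega C_n\to\Omega C_{3n+2}$. Its composite with $\Omega\lambda$ is an isomorphism on the homology of $C_{3n+1}$, hence on homotopy in our range. This proves split injectivity.

The second cell of $F_n$ and the adjoint of $\lambda$ define a map $S^{2n+2}\vee C_{3n+1}\to E_n$. It is $(4n-1)$-connected by Lemma~\ref{loop}, and $m\le4n-1$. Its composite with $E_n\to S^n$ is $w_n$ on the sphere and null on $C_{3n+1}$. Now divide the exact sequence of $E_n\to S^n\to F_n$ by the contribution of $C_{3n+1}$.
\end{proof}

For $m\le3n+4$, the map $\bar q$ is induced, up to the suspension isomorphism, by the pinch map $S^n\cup e^{2n+3}\to S^{2n+3}$ whenever that map annihilates $\mathrm{Im}\,\lambda_*$. We need this only for $n=6$ and $m=22$, where it holds because $\pi_{20}^{15}=0$.

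\section{Main tools to compute the cokernels and kernels}

\subsection{The boundary of a Whitehead square}

Let $n\ge6$ and $d_n=\partial[\iota_{n+4},\iota_{n+4}]\in\pi_{2n+6}(F_n)$. Let $W:\Sigma X\wedge X\to C_n$ be the Whitehead product of the identity with itself. Write $\Sigma X\wedge X=Z\cup_\tau e^{2n+7}$.

Model $\Omega C_n$ by Milnor's free group on $X$. Then $\Omega F_n$ is the kernel of $\Omega q$, and the adjoint of $W$ is the commutator map. The commutator sends $X\wedge S^{n-1}\cup S^{n-1}\wedge X$ into this kernel, and it induces the Whitehead square of $S^{n+4}$ on the top cell. Hence $W|_Z$ has a canonical lift $W':Z\to F_n$, and
\[d_n=\pm W'\tau.\]
Let $\varphi:C_{2n-1}\to F_n$ be the restriction of $W'$ to $\Sigma S^{n-1}\wedge X$. On the bottom sphere it is $j[\iota_n,\iota_n]$. Its adjoint takes the top homology class to $\pm u_1$, so $\varphi$ has unit degree on the $(2n+3)$-cell. As a map into $C_n$, it suspends trivially.

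\begin{pro}\label{square}
There is a class $a\in\pi_7^S(C)$ with $qa\doteq2f$ such that, for every even $n\ge6$,
\[\pm d_n=\varphi a+jcf_{2n+3}\qquad\text{for some }c\in\pi_{2n+3}^n.\]
At the prime $2$ the following also hold.
\begin{enumerate}
\item $\tau\eta=j\bn$. Hence $d_n\eta=jP(\bn_{2n+1})$.
\item $4d_n\doteq4jP(\sigma_{2n+1})$ for $n=6,8,10$.
\item $d_n\nu=0$ for $n=6,8$.
\end{enumerate}
\end{pro}

\begin{proof}
Through dimension $2n+7$ the homotopy of $Z$ is stable, and $\Sigma X\wedge X$ is a suspension of $C\wedge C$. We have $Z\simeq C_{2n-1}\vee S^{2n+3}$, where the sphere $\delta$ carries the class $x\otimes y-y\otimes x$. The top cell is attached by $f$ to each of the two middle cells. So, up to sign, $\tau=a-\delta f$ with $qa=2f$.

For even $n$ the classes $x$ and $y$ have odd degree, so $[x,y]=[y,x]$. By Lemma~\ref{loop}, $W'\delta$ is zero in homology. It therefore comes from $S^n$, which proves the formula.

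(1) Consider $1\wedge\te:C\wedge S^5\to C\wedge C$. It is $\te$ on the bottom cell and induces $\eta$ between the top cells. So $\tau\eta=\te\nu\in j\langle\nu,\eta,\nu\rangle=\{j\bn\}$.

(2) Write $a=uh+mj\sigma$ with $u$ odd. The operation $Sq^8$ is nonzero on the bottom class of $C\wedge C$, by the Cartan formula, and hence in the cone of $a$. It is zero in $\HP^3$. Thus $m$ is odd, and $4a=(8+4m)j\sigma\doteq4j\sigma$.

It remains to see that $4c\nu=0$. For $n=6,10$ the group containing $c$ has exponent $2$. For $n=8$, $c$ is a combination of $\zeta_8$ and $\bn_8\nu$. By \eqref{R1} and \eqref{R2}, $\zeta_8\nu\in\Sigma^3\pi_{19}^5=\langle4\Sigma\sigma'\sigma\rangle$ and $\bn_8\nu^2\equiv2\kappa_8 \bmod 4\Sigma\sigma'\sigma$. So $c\nu$ has order at most $2$ and is divisible by $2$.

(3) For $n=8$ we get $c\nu^2\in2\pi_{25}^8=0$. For $n=6$, the element $c\nu$ has order at most $2$ in $\Z/16$, so it is divisible by $8$ and $c\nu^2=0$.

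Since $q(a\nu)=2\nu^2=0$, we have $a\nu=j\beta$ with $\beta\in\pi_{2n+9}^{2n-1}$. Then $\varphi a\nu=\pm jP(\Sigma^2\beta)$, where $\Sigma^2\beta$ lies in the stable group $\Z/2\{\eta\mu\}$. As $\nu$ acts trivially on $KO$-modules, $a\nu$ vanishes in $KO_{10}(C)$. The class $j\eta\mu$ does not vanish there \cite{A}. So $\Sigma^2\beta=0$.
\end{proof}

\subsection{The boundary of the elements $\theta'$ and $\theta$}

\begin{lem}\label{theta}
At the prime $2$:
\begin{enumerate}
\item For $n=7$, $\partial\theta'=j\sigma'\bn$. For $n=8$, $\partial\Sigma\theta'=j\Sigma\sigma'\bn$.
\item For $n=9$, $\partial\Sigma\theta$ is $j\sigma_9\bn$ or $j\sigma_9\ve$. For $n=8$, $\partial\theta$ suspends to this element.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{split}, $j$ is bijective on $\pi_{22}^7$ and $\pi_{23}^8$ and injective on $\pi_{24}^9$.

(1) By \eqref{R5}, Proposition~\ref{square}(1) and \eqref{R4}, we have $\partial\Sigma\theta'=d_8\eta=jP\bn_{17}=j\Sigma\sigma'\bn$. Since $\partial$ commutes with suspension and $\Sigma$ is injective on $\pi_{22}^7$, the case $n=7$ follows.

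(2) We have $\partial\Sigma\theta=j\nu_9\theta$, and \eqref{R5} gives
\[\Sigma(\nu_9\theta)=\nu_{10}[\iota_{13},\iota_{13}]=[\nu_{10},\nu_{10}]=P(\nu_{21}^2)=\sigma_{10}\bn.\]
The kernel of $\Sigma$ on $\pi_{24}^9$ is generated by $P\sigma_{19}=\sigma_9\bn+\sigma_9\ve$.
\end{proof}

\section{$\pi_{r+k}(\Sigma^k\HP^2)$ localized at 3}

We recall from \cite[Chapter XIII]{T} the groups $\pi_{m+t}^m$ for odd $m\ge5$ and $0<t\le19$. They are generated by
\[\alpha_1,\ \alpha_2,\ \beta_1,\ \alpha_3',\ \alpha_1\beta_1,\ \alpha_4,\ \alpha_5\qquad\text{for}\quad t=3,\ 7,\ 10,\ 11,\ 13,\ 15,\ 19,\]
together with a stably trivial $\Z/3$ for $t=14$, $m=5,7$, and for $t=18$, $m=5,7,9$. The named classes are defined on $S^5$. They have order $3$, except that $\alpha_3'$ and $\beta_1(5)$ have order $9$. Stably $\alpha_1\alpha_2=0$ and $\langle\alpha_1,\alpha_1,\alpha_1\rangle=\pm\beta_1$. For even $n$ there is Serre's splitting
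\[\pi_m^n=\Sigma\pi_{m-1}^{n-1}\oplus[\iota_n,\iota_n]\pi_m^{2n-1}.\]

\subsection{The stable summands}

In \eqref{e} the coefficient $(\ell^2-1)/12$ is a unit, so $J_m(C)$ is cyclic. By the five lemma, $e$ is an isomorphism on $\pi_{4m-1}^S(C)$ for $2\le m\le5$. The nonzero groups $\pi_t^S(C)$ with $t\le19$ are therefore
\[\begin{array}{c|cccccccc}t&0&4&7&10&11&15&17&19\\\hline&\infty&\infty&9&3&27&27&3&9\end{array}\]

\begin{lem}\label{stable}
We have $\alpha_1(5)\alpha_3'(8)=\alpha_1(5)\alpha_4(8)=0$. For $s=15,17,19$ and all $n\ge5$, the stabilization $G_n^s\to\pi_s^S(C)$ is split surjective.
\end{lem}

\begin{proof}
Since $\pi_{11}^S(C)$ is cyclic, $\langle\alpha_1,\alpha_2,3\iota\rangle$ consists of generators of $\pi_{11}^S$. The bracket $\{\alpha_1(8),\alpha_2,3\iota\}$ is defined and $\pi_{19}^8\cong\pi_{11}^S$, so it contains a unit multiple of $\alpha_3'(8)$. Hence
\[\alpha_1(5)\alpha_3'(8)\in\{\alpha_1(5),\alpha_1,\alpha_2\}\circ3\Z_{(3)}\subseteq3\pi_{19}^5=0.\]
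Likewise the cyclicity of $\pi_{15}^S(C)$ gives $\pm\alpha_4(8)\in\{\alpha_1(8),\alpha_3',9\iota\}$. So $\alpha_1(5)\alpha_4(8)\in9\pi_{23}^5=0$.

By Lemma~\ref{MT}, $\alpha_3'(9)$ has a lift $g_{15}$ with $9g_{15}\in j\pi_{20}^5$. Similarly $\alpha_4(9)$ has a lift $g_{19}$ with $3g_{19}\in j\pi_{24}^5$. Put $g_{17}=\Sigma h\circ\beta_1(12)$. The elements $g_{15},g_{17},g_{19}$ are annihilated by $27,3,9$ respectively. They generate the stable groups, as one sees by applying $q$. Their suspensions give the splittings.
\end{proof}

\subsection{The fibre for even $n$}

\begin{lem}\label{even}
Let $n\ge6$ be even, $s\le19$ and $t=s-n+1$. Then $\pi_{n+s}(F_n)$ is the direct sum of $j\Sigma\pi_{n+s-1}^{n-1}$, a copy of $\pi_t^S(C)$, and a free module. For $t\le13$ the second summand is embedded by $\varphi$, and for $t=14$ it is zero.
\end{lem}

\begin{proof}
The groups $\pi_m(E_n)$ with $m\le n+19$ are stable. By Lemma~\ref{loop}, the quotient $E_n/S^{2n+2}$ has in this range the homotopy of $\Sigma^{3n+1}C\vee S^{4n}$. These groups are $\Z_{(3)}$ for
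\[(n,m)=(6,19),\ (6,23),\ (6,24),\ (8,25),\]
and zero otherwise. The connecting maps to $\pi_{m-1}^{2n+2}$ land in the trivial stems $4,8,9,6$. So $\pi_m(E_n)$ is $\pi_m^{2n+2}$ plus these free summands. (For $m=n+19$ we need only that $\pi_m^{2n+2}$ maps onto it.)

We claim that the free summands add nothing to the image of $\pi_m(E_n)\to\pi_m^n$. As $\Sigma F_n$ splits, this image lies in $\ker\Sigma=[\iota_n,\iota_n]\pi_m^{2n-1}$. That kernel is zero in the first two cases. In the third it is generated by $[\iota_6,\iota_6]\alpha_1\beta_1=\pm w_6\beta_1$. In the fourth, the free summand is generated by the relative Whitehead product of the second cell with $\iota_8$ \cite[Theorem 2.1]{J}. Its boundary is $\pm[w_8,\iota_8]=\pm[[\iota_8,\iota_8],\iota_8]\alpha_1$. This is zero, since $\pi_{22}^8\circ\alpha_1=0$ by Serre's splitting, $\pi_{24}^7=0$ and $\alpha_2\alpha_1=0$.

So, apart from a free summand, $\pi_{n+s}(F_n)$ is an extension of $\ker(\alpha_1:\pi^S_{t-4}\to\pi^S_{t-1})$ by
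\[j\Sigma\pi_{n+s-1}^{n-1}\oplus j[\iota_n,\iota_n]\big(\pi_t^S/\alpha_1\pi_{t-3}^S\big).\]
For $t=14$ both stable terms vanish. For $t\le13$, Proposition~\ref{odd} gives $\pi_{n+s}(C_{2n-1})\cong\pi_t^S(C)$, and $\varphi$ identifies its exact sequence with the two stable terms above.
\end{proof}

\subsection{Proof of Theorem \ref{three}}

Let $12\le s\le19$, and let $m$ be the odd one of $n$ and $n-1$. First consider $\partial$ on the classes of $S^{n+4}$ that come from $S^{m+3}$. There it is composition with $\alpha_1(m)$. By Lemma~\ref{stable}, its only nonzero value in our range is $\partial\beta_1=j\alpha_1\beta_1$.

So these classes contribute $\alpha_3',\alpha_1\beta_1,\alpha_4$ to the kernel for $s=15,17,19$. The cokernel retains $\alpha_4$, $\alpha_5$ and the stably trivial classes. By Lemma~\ref{stable}, we obtain the direct summands
\begin{itemize}
\item $\Z/27$, $\Z/3$, $\Z/9$ for $s=15,17,19$ and all $n$;
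\item $\Z/3$ for $s=14$, $5\le n\le8$, and for $s=18$, $5\le n\le10$.
\end{itemize}

Suppose that $n$ is odd. Then all classes of $S^{n+4}$ in our range are of the kind just considered. By Proposition~\ref{odd}, the remaining torsion is that of
\[\pi^S_{s-n-3}\oplus\pi^S_{s-2n-2}(C)\oplus\pi^S_{s-3n-1}(C).\]
The first term gives $\Z/3$ for $(n,s)=(7,13)$, $(5,15)$, $(9,15)$, $(7,17)$, $(11,17)$, $(5,18)$, $(9,19)$, $(13,19)$, and $\Z/9$ for $(5,19)$. The second gives one more $\Z/9$ for $(5,19)$. The third gives no torsion.

Suppose that $n$ is even. The summand $\pi_t^S(C)$ of Lemma~\ref{even} has torsion for $t=7,10,11$. We must also apply $\partial$ to $[\iota_{n+4},\iota_{n+4}]\gamma$ for $\gamma=\iota,\alpha_1,\alpha_2$, which gives $d_n\gamma$.
\begin{itemize}
\item The class $a$ of Proposition~\ref{square} generates $\pi_7^S(C)=\Z/9$. The other term $jc\alpha_1$ of $d_n$ has order at most $3$ and lies in $j\Sigma\pi_{2n+5}^{n-1}$. So dividing by $d_n$ removes exactly the summand $\Z/9$. The kernel gains a free summand.
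\item Since $a\alpha_1\in j\langle\alpha_1,\pm2\alpha_1,\alpha_1\rangle$, we have $d_n\alpha_1\doteq\varphi j\beta_1\ne0$. This removes the summand with $t=10$ and adds nothing to the kernel.
\item The class $d_n\alpha_2$ occurs only for $(n,s)=(6,19)$. The torsion of $\pi_{25}(F_6)$ is generated by $j\alpha_5$, which survives stably in $C$. So $d_6\alpha_2=0$.
\end{itemize}
Only $t=11$ is left. It gives $\Z/27$ for $(n,s)=(6,16)$ and $(8,18)$.

This proves the table for $k\ge1$. The row $k=0$ is read from \cite{T}. The ranks are those of the free graded Lie algebra on $x$ and $y$. \qed

\section{$\pi_{r+k}(\Sigma^k\HP^2)$ localized at 2}

In this section we prove Theorem~\ref{two}, so $12\le s\le17$. The row $k=0$ is read from \cite{T}.

\subsection{The space $\Sigma\HP^2$}\label{five}

Let $n=5$. Every element of $\pi_*^9$ in stems $8$ to $14$ is a suspension, so $\partial$ is composition with $j\nu_5$. Let $Q$ be the sum of the last three terms in Proposition~\ref{odd}. Let $B$ be the cokernel of $\partial$ in $\pi_{5+s}^5$, and $K$ the kernel of $\partial$ on $\pi_{5+s}^9$. Then
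\[\begin{array}{c|cccccc}
s&12&13&14&15&16&17\\\hline
Q&\infty&2&2^2&16&\infty^2+2^2&2^5\\
B&0&0&0&2^2&2&2^2\\
K&2&2&4&4&0&0
\end{array}\]
Indeed, the bases of $\pi_{17}^5,\pi_{18}^5,\pi_{19}^5$ consist of composites with $\nu_5$. Also $\pi_{21}^9=0$ and $\partial(\sigma_9\nu^2)=j\eta_5\be$. Finally $\partial\kappa_9=j\nu_5\kappa$, and $\nu_5\sigma^2\in\langle2\nu_5\kappa\rangle$ because it is stably trivial.

The element $\nu_5\sigma\eta$ is stably trivial and has nonzero suspension by \eqref{R1}. So it equals $\nu_5\xi$, where $\xi$ is $\bn_8$ or $\ve_8$. For $s=12,13,14,15$, the group $K$ is generated by the suspension of
\[\beta=\sigma_8\eta+\xi,\qquad(\sigma_8\eta+\xi)\eta,\qquad2\sigma_8\nu,\qquad2\zeta_8,\]
respectively. In each case $\nu_5\beta=0$, and $\beta$ has order $|K|$. By Lemma~\ref{MT} there is a lift whose $|K|$-th multiple lies in $j\pi_{5+s}^5$. Hence $Q$ is a direct summand of $G_5^s$, and the extension splits for $s\ne15$.

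For $s=15$, choose $b\in\{\nu_5,2\zeta_8,4\iota\}_1$ and a lift $z$ of $2\zeta_9$ with $4z=jb$. By \cite[Proposition 2.6]{T}, $Hb=\pm4\gamma$ for some $\gamma\in\pi_{20}^9$ with $P\gamma=2\nu_4\zeta_7$. Write $\gamma=m\zeta_9+m'\bn_9\nu$. By \eqref{R4}, the $\nu_4$-component of $P\gamma$ is $\pm2m\zeta_7$, so $m$ is odd. Thus $Hb=4\zeta_9\ne0$, and $z$ has order $8$. The extension is $8+2$. This proves the row $k=1$.

We record two facts for later use.
\begin{itemize}
\item[(a)] For $n\ge6$, one of $\bn_{n+4},\ve_{n+4}$ has a lift of order $2$. It is the suspension of the lift found for $s=12$.
\item[(b)] The lift $z$ of $2\zeta_9$ satisfies $4z=jb$ with $0\ne b\in\pi_{20}^5$.
\end{itemize}

\subsection{The exact sequences for $n\ge6$}

By Proposition~\ref{split}, $G_n^s=L\oplus\bar G$ with $L=\pi^S_{s-2n-2}(C)$. The nonzero cases are
\[L=\infty\ \text{ for }(n,s)=(6,14),(7,16),\qquad L=2\ \text{ for }(n,s)=(6,15),(6,16),(7,17).\]
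There are exact sequences
\[0\to T\to\bar\pi_{n+s}(F_n)\to U\to0,\qquad0\to A\to\bar G\to K\to0.\]
Here $T=\pi_{n+s}^n/w_n\pi_{n+s}^{2n+2}$, and $U$ is the kernel of $w_n\circ$ on the stem $s-n-3$. The group $A$ is the cokernel of $\partial$ in $\bar\pi_{n+s}(F_n)$, and $K$ is the kernel of $\partial$ on $\pi_{n+s}^{n+4}$.

Since $w_n=\pm[\iota_n,\iota_n]\nu$, composition with $w_n$ vanishes on the stems $1,2,7,8,9$. Its other values in our range are as follows, up to units; see \cite{T} and \cite[Section 3]{YMW}.
{\small\[\begin{array}{c|ccccccc}
n&6&7&8&9&10&11&12\\\hline
w_n&2\bn_6&0&2\sigma_8\nu-u\nu_8\sigma&\bn_9\nu&P\nu_{21}&\sigma_{11}\nu^2&P\nu_{25}\\
w_n\nu&2\bn_6\nu&0&\nu_8\sigma\nu&\bn_9\nu^2&\sigma_{10}\bn&0&0\\
w_n\nu^2&0&0&\eta_8\be&0&&&
\end{array}\]}
Here $u$ is odd. Also $w_{13}=w_{15}=0$, and $w_{14}$ is twice an element of order $8$. This determines $T$ and $U$.

\begin{lem}\label{fib}
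The sequence for $\bar\pi_{n+s}(F_n)$ splits, except possibly in the following cases.
\begin{enumerate}
\item $(n,s)=(6,12),(8,14),(10,16)$. Then $U=\Z/4$ and $\bar\pi_{n+s}(F_n)/\langle d_n\rangle=T/\langle4P\sigma_{2n+1}\rangle$.
\item $(n,s)=(6,16)$. Then $U=\Z/16$ is generated by the image of $\omega=\varphi\tilde\sigma$, and $16\omega\doteq2j\zeta'$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from Proposition~\ref{square}. Statement (2) follows from $16\tilde\sigma\doteq j\zeta_{11}$ and \eqref{R4}.

The sequence splits if $U$ is free, and for $n=7$ it is split by $\iota'$. If $U$ lies in stem $1$ or $2$, use $\varphi\te$ or $\varphi\te\eta$. For $(9,15)$, use $\varphi h'$. For $(6,17)$, $U$ is the $8$-stem. Its generators have lifts of order $2$ in $G_{11}^{12}$, namely the lift in (a) and $\te\sigma$, and we apply $\varphi$ to them.

For $(11,17)$, the stable splitting of $F_{11}$ gives a homomorphism $\pi_{28}(F_{11})\to\pi_{17}^S$ that is injective on $T$. Its target has exponent $2$, so $T$ is a summand.

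The last case is $(6,15)$, where $U=\{\nu^2\}$. Twice a coextension of $\nu_{14}^2$ lies in $j\{2\bn_6,\nu^2,2\iota\}$. This bracket contains $\bn_6\circ\{2\iota,\nu^2,2\iota\}\ni\bn_6\nu^2\eta=0$. Its indeterminacy is $2\pi_{21}^6$, so the sequence splits.
\end{proof}

\subsection{Determination of $\pi_{16+k}(\Sigma^k\HP^2)$}

Let $s=12$. By \eqref{R1}, $\partial$ vanishes on the $8$-stem; for $n=6$ note that $2\bn_6\nu\doteq w_6\nu$. So $K=\{\bn,\ve\}$.

On the $9$-stem, $\partial$ vanishes for $n\ge7$, because $\pi_{19}^7=0$. For $n=6$, its image is generated by $8jP\sigma_{13}$ and $d_6$. Lemma~\ref{fib} gives $A=\Z/4\{jP\sigma_{13}\}$ in that case. Thus
\[\begin{array}{c|ccccccccc}
n&6&7&8&9&10&11&12&13&\ge14\\\hline
T&16&0&0&0&0&2&2^2&2&0\\
U&4&2&2&\infty&0&0&0&0&0\\
A&4&2&2&\infty&0&2&2^2&2&0
\end{array}\]
One generator of $K$ has a lift of order $2$, by (a). The other generator $\eta\sigma=\bn+\ve$ has the lift $\te\sigma$. For $n\ge7$ this lift has order $2$, so $\bar G=A\oplus2^2$. For $n=6$ we have $2\te\sigma\doteq jP\sigma_{13}$, so $\bar G=8+2$.

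\subsection{Determination of $\pi_{17+k}(\Sigma^k\HP^2)$}

Let $s=13$. On the $10$-stem, $\partial(\eta\mu)=0$, and $\partial(\sigma_{n+4}\nu)=j\nu_n\sigma\nu$ generates $T$ for $n=6,7$. Thus
\[\begin{array}{c|cccccccccc}
n&6&7&8&9&10&11&12&13&14&\ge15\\\hline
T&2&2&2&2&2&2&2^2&2&\infty&0\\
U&0&8&2&2&\infty&0&0&0&0&0\\
A&0&8&2^2&2^2&\infty+2&2&2^2&2&\infty&0
\end{array}\]
For $n=6$, the class $d_6$ has finite order and $\partial\mu_{10}\ne0$. So $\bar G\cong K=\infty+2^2$.

For $n\ge7$, $K=\{\nu^3,\eta\ve,\mu\}$. Composing lifts of $\bn$ and $\ve$ with $\eta$ gives lifts of the first two generators, of order $2$. An element of $\{\te,2\iota,8\sigma\}$ lifts $\mu$ modulo those two generators. Its double lies in $\te\circ\{2\iota,8\sigma,2\iota\}=0$. Hence $\bar G=A\oplus2^3$.

\subsection{Determination of $\pi_{18+k}(\Sigma^k\HP^2)$}

Let $s=14$. By \eqref{R2}, the element $\nu_n\zeta$ is $2\sigma''\sigma$, $4\sigma'\sigma$, $4\Sigma\sigma'\sigma$ for $n=6,7,8$, and $8\sigma_n^2$ for $n\ge9$. It is nonzero in $T$ exactly when $n\le13$. For $n=8$ we also divide by $d_8$. By Lemma~\ref{fib} and \eqref{R4}, this removes $U$ and $8\sigma_8^2$. Thus
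{\small\[\begin{array}{c|ccccccccc}
n&6&7&8&9,10&11&12,13&14&15&\ge16\\\hline
T&4+2&8+4&16+8+4&16+2&16+2&16+2&8+2&4+2&2^2\\
U&0&0&4&2&\infty&0&0&0&0\\
A&2^2&4^2&8+4^2&8+2^2&\infty+8+2&8+2&8+2&4+2&2^2
\end{array}\]}
The class $\eta\mu$ has the lift $\te\mu$, of order $2$. For $n\ge7$ it generates $K$, so $\bar G=A\oplus2$.

Let $n=6$. Then $A=\pi_{20}^6/2\pi_{20}^6$, and $K$ has the second generator $2\sigma_{10}\nu=[\iota_{10},\iota_{10}]\eta$. We have $d_6\eta=jP\bn_{13}=0$, since $\Sigma$ is injective on $\pi_{19}^6$. By Lemma~\ref{MT}, the second generator has a lift $g$ with $2g\in\pm\{d_6,\eta,2\iota\}$.

Recall that $d_6=\pm W'\tau$ and $\tau\eta=j\bn_{11}$. So this bracket and $j\{[\iota_6,\iota_6],\bn_{11},2\iota\}$ both lie, up to sign, in $\{W',j\bn_{11},2\iota\}$. The indeterminacy of the latter is $W'\pi_{20}(Z)+2\pi_{20}(F_6)$. Every element of $\pi_{20}(Z)$ comes from the bottom sphere, as $\pi_5^S=0$. Also $[\iota_6,\iota_6]\pi_{20}^{11}=0$, as $\Sigma$ is injective on $\pi_{20}^6$. So the indeterminacy vanishes in $A$.

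Hence $2g=jb'$ in $A$ for some $b'\in\{[\iota_6,\iota_6],\bn_{11},2\iota\}_1$. By \cite[Proposition 2.3]{T},
\[Hb'\in\{\pm2\iota_{11},\bn_{11},2\iota\}=\{\nu_{11}^3\}.\]
Since $\pi_{20}^{11}$ has exponent $2$, $b'$ is not divisible by $2$. So $g$ has order $4$, and $\bar G=4+2^2$.

\subsection{Determination of $\pi_{19+k}(\Sigma^k\HP^2)$}

Let $s=15$. By the previous subsection, the torsion of $K$ is $\Z/4\{2\zeta\}$ for $n\le13$ and $\Z/8\{\zeta\}$ for $n\ge14$. For $n=8$, $K$ has in addition a free summand of rank one.

On the $12$-stem, $\partial P\nu_{21}=\pm d_6\nu=0$ for $n=6$. For $n=7,8,9$, Lemma~\ref{theta} shows that $\partial$ is injective. Its image is then an elementary subgroup of $T$ of rank $1,2,1$ respectively. This subgroup is stably trivial, so it meets $2T$ trivially and is a direct summand. Thus
{\small\[\begin{array}{c|ccccccc}
n&6&7&8&9&10,11&12&13\\\hline
T&4+2&8+2^3&8+2^5&16+2^3&16+2&16+2&32+2\\
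U&2&0&0&4&2&\infty&0\\
A&4+2^2&8+2^2&8+2^3&16+4+2^2&16+2^2&\infty+16+2&32+2
\end{array}\]}
For $n\ge14$, $A=\pi_{n+15}^n$. Let $z_n$ be the suspension to $C_n$ of the element $z$ in (b).

\emph{The case $n=6$.} The element $\te\eta\mu$ is a lift of $4\zeta_{10}$ of order $2$. So $2z_6-\te\eta\mu\in A$, and $4z_6\in2A=\{0,2j\rho'''\}$. But $4z_6=j\Sigma b\ne0$. Hence $\Sigma b=2\rho'''$, and $\bar G=8+2^3$.

\emph{The case $7\le n\le13$.} The suspension of $2\rho'''$ is the element of order $2$ in $2\,\mathrm{Tors}\,\pi_{n+15}^n$. That group is cyclic of order at least $4$. So $4z_n\in4A$, and the extension splits: $\bar G=A\oplus K$.

\emph{The case $n\ge14$.} We first compute the stable group. Let $g$ be a lift of $\zeta$. Then $2g-z_\infty\in j\pi_{15}^S$ and $4z_\infty=16j\rho$, so $8g\in\langle4j\rho\rangle$. We have $e(g)=2ub_1+mb_0$ with $u$ odd, and \eqref{e} gives $8b_1\doteq2b_0$. Hence $e(8g)\doteq4b_0$ and $8g\doteq4j\rho$. Therefore $\pi_{15}^S(C)=64+4+2$.

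For $n\ge14$ with $n\ne16$, the five lemma shows that $G_n^{15}$ is the stable group. For $n=16$, the stabilization is split by $G_{15}^{15}$ and has kernel $\Z_{(2)}$.

\subsection{Determination of $\pi_{20+k}(\Sigma^k\HP^2)$}

Let $s=16$. By the previous subsection, $K=\Z/4\{P\nu_{21}\}$ for $n=6$, and $K=0$ for $n\ge7$. On the $13$-stem, \eqref{R3} and Lemma~\ref{theta} give the following values.
\begin{itemize}
\item For $n=6$: $\partial(\sigma_{10}\nu^2)=j\eta_6\be$.
\item For $n=7$: $\partial(\sigma_{11}\nu^2)=j\eta_7\be$ and $\partial(\theta'\eta)=j\sigma'\nu^3=j\eta_7\be$.
\item For $n=9$: $\partial(\Sigma\theta\eta)$ is $j\sigma_9\nu^3$ or $j\sigma_9\eta\ve$, and is nonzero.
\item For $n=8$: $\partial(\Sigma\theta'\eta)=j\eta_8\be=jw_8\nu^2=0$. Also $\partial(\theta\eta)\ne0$, because its suspension is nonzero.
\item For $n=10$: $\partial P\iota_{29}=\pm d_{10}$.
\end{itemize}
With Lemma~\ref{fib} we obtain
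{\small\[\begin{array}{c|ccccccccccc}
n&6&7&8&9&10&11,12&13&14&15,17&16&\ge18\\\hline
T&8+2^2&2^4&2^6&2^4&16+2&2&2&2^2&2^3&2^4&2^2\\
U&16&2&0&0&4&2&\infty&0&0&0&0\\
A&64+2^2&2^4&2^5&2^3&4+2&2^2&\infty+2&2^2&2^3&2^4&2^2
\end{array}\]}
So $\bar G=A$ for $n\ge7$. In particular, the torsion of $G_7^{16}$ has exponent $2$.

Let $n=6$. The group $A$ is generated by $\omega,j\zeta',j\mu_6\sigma$, with $16\omega\doteq2j\zeta'$. By Lemma~\ref{MT}, $P\nu_{21}$ has a lift $g$ with $8g\in\pm\{d_6,\nu,8\iota\}$. Write
\[4g=m\omega+m'j\zeta'+m''j\mu_6\sigma\qquad\text{in }\bar G.\]
The map $\bar q$ is defined on $A$. It sends $\omega$ to a unit multiple of $\sigma$. It sends $8g$, up to a unit, into $\langle2\nu,\nu,8\iota\rangle\subseteq\langle\nu,2\nu,8\iota\rangle$. Since $h'$ has order $4$, the last bracket contains $0$, and so it equals $8\pi_7^S$. Hence $4$ divides $m$.

Next suspend to $G_7^{16}$. The elements $4g$, $\omega$ and the summand $L$ all go to zero, while $j\Sigma\zeta'$ and $j\mu_7\sigma$ are independent there. So $m'$ and $m''$ are even. Thus $4g\in\langle4\omega\rangle$, the extension splits, and $\bar G=64+4+2^2$.

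\subsection{Determination of $\pi_{21+k}(\Sigma^k\HP^2)$}

Let $s=17$. By the previous subsection, $K=\{\theta'\eta+\sigma_{11}\nu^2\}$ for $n=7$, $K=\{\Sigma\theta'\eta\}$ for $n=8$, and $K=\Z_{(2)}$ for $n=10$. Otherwise $K=0$.

On the $14$-stem, $\partial\kappa=j\nu_n\kappa\ne0$. We have $\partial\sigma^2=0$, because $\nu_5\sigma^2\in\langle2\nu_5\kappa\rangle$ and $2\pi_{23}^6=0$. For $n=8$, $\partial P\nu_{25}=\pm d_8\nu=0$. Here $T=\pi_{n+17}^n$, and $A=T/\langle\nu_n\kappa\rangle\oplus U$. Thus
{\small\[\begin{array}{c|cccccccccccc}
n&6&7&8&9&10&11&12,13&14&15,17&16&18&\ge19\\\hline
U&2^2&16&0&0&0&8&2&\infty&0&0&0&0\\
A&2^5&16+2^3&2^4&2^3&2^2&8+2^2&2^4&\infty+2^3&2^4&2^5&\infty+2^3&2^3
\end{array}\]}
For $n=8$, the generator $\Sigma\theta'\eta=[\eta_{12},\eta_{12}]$ has the lift $[\te,\te]$, of order $2$. So $G_8^{17}=2^5$.

It remains to split the extension for $n=7$. Let $g$ be a lift of the generator of $K$, and write
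\[2g=j\beta+m\iota'\sigma\qquad\text{in }\bar G,\quad\beta\in\pi_{24}^7.\]
Let $H'$ be the second James--Hopf invariant followed by the pinch map on the first factor:
\[H':\pi_i(C_7)\to\pi_i(\Sigma C_6\wedge C_6)\to\pi_i(\Sigma S^{10}\wedge C_6)=\pi_i(C_{17}).\]
By naturality, $H'j=0$ and $qH'=Hq$. Also $H'\iota'\doteq j$, because the adjoint of $\iota'$ has Hurewicz image $\pm(xy-yx)$. The element $H'(\lambda j)\in\pi_6^S(C)$ is annihilated by $q$ and so is zero. Hence $H'$ vanishes on $L$ and induces a map $\bar G\to\pi_7^S(C)$.

Now $qH'g=Hqg$ has order at most $2$. So $H'g\in\langle j\sigma\rangle\oplus\langle2h'\rangle$, and $2H'g\in\langle2j\sigma\rangle$. On the other hand $2H'g\doteq mj\sigma$. Therefore $m$ is even, and after changing $g$ we may assume $m=0$.

Suspending gives $j\Sigma\beta=0$ in $G_8^{17}$, since that group has exponent $2$. So $\Sigma\beta\in\langle\nu_8\kappa\rangle$. As $\Sigma$ is injective on $\pi_{24}^7$, we get $\beta\in\langle\nu_7\kappa\rangle$, and $2g=0$. Thus $\bar G=16+2^4$.

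Adding the summands $L$ to the groups $\bar G$ completes the proof of Theorem~\ref{two}. \qed

\section{An application}

\begin{proof}[Proof of Theorem \ref{class}]
Localize at $3$. The $12$-skeleton $Y$ of $V$ is $\Sigma^4\HP^2$ or $S^8\vee S^{12}$. In both cases
\[\pi_{15}(Y)=\Z_{(3)}\{j[\iota_8,\iota_8]\}\oplus\Gamma,\]
where $\Gamma$ consists of suspensions. In the first case $\Gamma=\Z/9\{\Sigma^4h\}$ by \cite[Section 5]{YMW}. In the second, $\Gamma=\Z/3\{\alpha_2(8)\}\oplus\Z/3\{\alpha_1(12)\}$.

Write the attaching map of the top cell as $mj[\iota_8,\iota_8]+\gamma$ with $\gamma\in\Gamma$. The cup square is $\pm2m$, so $v$ is the valuation of $m$.

For a unit $u$, the self-equivalence $u\cdot1_Y$ multiplies $m$ by $u^2$ and $\gamma$ by $u$. Rescaling the top cell multiplies both by a unit $u'$. The factors $u'u^2$ and $u'u$ can be chosen independently. When $Y$ is a wedge, we may also rescale $S^{12}$ separately.

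We can therefore arrange that $m=3^v$, with $m=0$ if $v=\infty$, and that $\gamma$ is one of seven normal forms. These are $0$, $3\Sigma^4h$, $\Sigma^4h$ in the first case, and $0$, $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$ in the second. Suspension kills the Whitehead square and takes these seven forms to the seven distinct types of \cite[Theorem 3]{YMW} for $k=5$. So $v$ and $\Sigma V$ determine the normal form, and every pair occurs.
\end{proof}

\end{document}
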